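\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\todd}{Todd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}

\title[Special Lagrangians for the Gamma Conjecture]{Special Lagrangian Submanifolds for the Gamma Conjecture in Local Mirror Symmetry}
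\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hosono conjectured that the central charge of a compactly supported sheaf on a toric Calabi--Yau manifold is a period of the Hori--Vafa mirror. Wang realized this period on a piecewise Lagrangian cycle, for one line bundle on a complete intersection curve in a toric Fano manifold. Near the large complex structure limit, we realize it on a smooth, connected, embedded special Lagrangian submanifold. For threefolds we do so, with a single K\"ahler form, for every line bundle on every compact irreducible subvariety, and for every stable one-dimensional sheaf on a local toric del Pezzo surface. In all dimensions we treat the line bundles on compact divisors and on compact curves which meet the open orbit of a toric divisor.
\end{abstract}

\maketitle

\section{Introduction}

The mirror symmetric Gamma conjecture identifies the central charge of a coherent sheaf, which is built from the Gamma class and a hypergeometric series, with an integral over a Lagrangian cycle in the mirror \cite{Iri09,AGIS}. Its local version is due to Hosono.

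\begin{conjecture}[\cite{Hos}]\label{conj}
Let $X$ be a toric Calabi--Yau manifold and $(Y^t,\Omega)$ its Hori--Vafa mirror. If a compactly supported sheaf $E$ on $X$ is mirror to a Lagrangian cycle $L$, then the central charge $Z_t(E)$ of Definition \ref{def_charge} equals $C_t(L):=\int_L\Omega$.
\end{conjecture}

Wang \cite{Wang} studied the canonical bundle $X=K_S$ of a toric Fano manifold, and a particular line bundle $E_C$ on a generic complete intersection curve $C\subset S$. For positive real parameters, the main theorem of \cite{Wang} lifts the tropicalization of $C$ to a piecewise Lagrangian cycle with period $Z_t(E_C)$. The smoothing of this cycle was left open.

Later work has concentrated on homology classes. Iritani \cite{Iri23} treated $\cO_S$ on $K_S$, and Han \cite{Han} studied a dual version of the conjecture. For toric Calabi--Yau $3$-orbifolds, Fang, Liu, Yu and Zong \cite{FLYZ} constructed an isomorphism $K^c(X)\to H_3(Y^t,\Z)$ which matches the central charges. Yamamoto \cite{Yam22,Yam26} lifted tropical cycles to topological cycles in toric hypersurfaces and found the asymptotics of their periods.

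The mirror of a stable sheaf is expected to be a \emph{special} Lagrangian submanifold \cite{TY}. In this paper we construct such submanifolds with the periods predicted by Conjecture \ref{conj}.

Let $X$ be any smooth semi-projective toric Calabi--Yau manifold of dimension $n+1\ge3$. Its toric divisors $D_m$ are indexed by the set $A$ of lattice points of a polytope, and its fan is determined by a convex function $\lambda$ (Section \ref{section2}). For $t=e^{-T}$ and a fixed arbitrary $b\in\R^A$, the mirror is
\[
Y^t=\Big\{uv=W(z):=\sum_{m\in A}a_mz^m\Big\}\subset\C^2\times(\C^*)^n,\qquad \log a_m=-T\lambda_m+ib_m .
\]
Write $x=\log|z|$ and $dd^c=2i\partial\bar\partial$. A \emph{potential} is a smooth function $\varphi$ on $\R^n$ whose Hessian lies between two positive multiples of the identity. It gives two K\"ahler forms on $Y^t$,
\begin{equation}\label{eq_forms}
\begin{aligned}
\omega_\varphi&=dd^c\Big(T^2\varphi(x/T)+\log\big(|u|^2+|v|^2+\textstyle\sum_m|a_mz^m|\big)\Big),\\
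\omega^0_\varphi&=dd^c\Big(T^2\varphi(x/T)+\tfrac14(|u|^2+|v|^2)\Big).
\end{aligned}
\end{equation}
The first treats all toric divisors alike. For $\varphi=|x|^2/2$ the second is, up to a constant factor, the form $\omega^t$ used in \cite{Wang}. Theorems \ref{thm_curve} and \ref{thm_divisor} concern sheaves on a toric divisor $S$. They hold for $\omega_\varphi$, and also for $\omega^0_\varphi$ when the monomial of $S$ is normalized to be $1$, as in \cite{Wang}.

An oriented Lagrangian submanifold $L$ is \emph{special} if $e^{-i\vartheta}\Omega|_L$ is real and positive for a constant $\vartheta$. If $L$ is closed, it minimizes volume in its homology class for a conformally rescaled metric, and the minimum is $|C_t(L)|$ \cite{Joy}. We say that $L$ \emph{represents} $E$ if $L$ is a smooth, closed, connected, embedded special Lagrangian submanifold, and the equality
\[
C_t(L)=Z_t(E)
\]
holds and persists when the class of $L$ is transported in all the coefficients $a_m$. Below, how small $t$ must be depends on all the other data, including $E$.

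We begin with curves. In Section \ref{section3.1} we define \emph{mobile} curve classes in $S$. They include the class of every compact irreducible curve meeting the open orbit of $S$, and all the classes in \cite{Wang}. We also say when a tropical curve \emph{fits} in the chamber of $S$, and when a potential is \emph{adapted} to $\lambda$. Adapted potentials always exist.

\begin{theorem}\label{thm_curve}
Let $E$ be a compactly supported one-dimensional sheaf whose class $\beta$ is mobile in a toric divisor $S$, and let $\Gamma$ be a tropical curve of class $\beta$ which fits. For small $t$, the sheaf $E$ is represented by a special Lagrangian submanifold $L^t$, and $x(L^t)/T$ converges to the truncation of $\Gamma$ as $t\to0$. If $\varphi$ is adapted, then such a $\Gamma$ exists for every $S$ and every mobile class.
\end{theorem}

The submanifold is glued from cylinders, vertex pieces and caps. The cylinders are sheared at a common rate. The pieces close up for a discrete set of rates, and these correspond to the possible values of $\chi(E)$. In the setting of \cite{Wang} we obtain the following.

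\begin{corollary}\label{cor_flat}
Let $X=K_S$ with $S$ a toric Fano manifold, and let $E$ be a one-dimensional sheaf on $S$ with mobile class, for instance $E_C$. For every ample $\lambda$, every $b$ and small $t$, there is a smooth, closed, connected, embedded Lagrangian submanifold $L$ of $(Y^t,\omega^t)$ with zero Maslov class and $C_t(L)=Z_t(E)$. It can be taken special if a tropical curve of this class fits for $\varphi=|x|^2/2$, which is always the case for $S=\mathbb P^n$.
\end{corollary}

For sheaves on divisors no condition on the potential is needed.

\begin{theorem}\label{thm_divisor}
Let $E$ be a line bundle on a compact toric divisor $S\subset X$. For every potential and small $t$, the sheaf $E$ is represented by a special Lagrangian sphere.
\end{theorem}

Line bundles on $S$ generate $K^c(K_S)$. So in the setting of \cite{Wang}, in every dimension, every central charge is an integer combination of periods of spheres which are special Lagrangian for $\omega^t$ itself. The spheres are modelled on solutions of a Neumann problem on the moment polytope of $S$. The main difficulty is to control the corners of the polytope uniformly in $t$.

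For threefolds the only remaining curves are the rigid toric ones, and we treat them too.

\begin{theorem}\label{thm_threefold}
Let $\dim X=3$, let $\varphi$ be adapted, and give $Y^t$ the form $\omega_\varphi$. Each of the following sheaves is represented by a special Lagrangian submanifold for small $t$:
\begin{enumerate}
\item any line bundle on any compact irreducible subvariety of $X$;
\item any compactly supported stable sheaf of dimension at most one, if $X=K_S$ for a toric del Pezzo surface $S$.
\end{enumerate}
\end{theorem}

Stability of a one-dimensional sheaf refers to the slope $(2\pi\chi-b\cdot\beta)/(\lambda\cdot\beta)$; for $b=0$ it is the usual notion. The sheaves in (1) generate $K^c(X)$.

\begin{remark}
\begin{itemize}
\item Smooth Lagrangian lifts of tropical curves go back to Matessi \cite{Mat} and Mikhalkin \cite{Mik}, and caps on the discriminant appear in \cite{MR,Wang}. The closest work to Theorem \ref{thm_curve} is that of Chiu, Li and Lin \cite{CLL}, who construct noncompact special Lagrangians in the flat $T^*T^n$. We use their edge and vertex pieces and their balancing of phases.
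\item Gross and Matessi \cite{GM} constructed Lagrangian $3$-spheres which they conjectured to be mirror to line bundles on compact divisors; for the conifold see \cite{CPU}. The homology classes in Theorem \ref{thm_divisor} come from transporting a real locus, as in \cite{AGIS,Iri23,Yam22}.
\item We do not treat all stable sheaves: higher rank sheaves on divisors, and in higher dimensions curves of non-mobile class and subvarieties of intermediate dimension, are not covered. We prove no converse and no statement about Fukaya categories. As in \cite{Wang}, the K\"ahler forms are not required to be Ricci-flat.
\end{itemize}
\end{remark}

Section \ref{section2} recalls the central charges and reduces their comparison to leading terms. Section \ref{section3} contains a perturbation result and the proofs of Theorems \ref{thm_curve} and \ref{thm_divisor}. Section \ref{section4} deals with threefolds. Two analytic lemmas are proved in the appendices.

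\section{Local Mirror Symmetry and its Central Charges}\label{section2}

Let $N=\Z^n$ with $n\geq 2$, and let $M$ be the dual lattice. Let $\Delta\subset N_\R$ be an $n$-dimensional lattice polytope and $A=\Delta\cap N$. Fix a convex piecewise linear function $\lambda$ on $\Delta$ whose domains of linearity form a unimodular triangulation $\cT$, and put $\lambda_m=\lambda(m)$. The cones over $\cT\times\{1\}$ form the fan of $X$. Setting $\beta_m=D_m\cdot\beta$, we identify
\[
H_2(X,\Z)=\Big\{\beta\in\Z^A \Bigm| \sum\beta_m=0,\ \sum\beta_m m=0\Big\}.
\]
On the mirror side we write $z=e^\zeta$ with $\zeta=x+i\theta\in M_\C/2\pi iM$, and $d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_n$. The form $\Omega=d\log u\wedge d\zeta$ extends to a holomorphic volume form on $Y^t$. Throughout, $c$ and $C$ denote positive constants independent of $T$.

\begin{definition}\label{def_charge}
The \emph{central charge} of a compactly supported sheaf $E$ is
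\[
Z_t(E)=(2\pi i)^{n+1}\int_Xw\,\ch(E)\todd_X,\qquad
w=\sum_{l\in H_2(X,\Z)}\ \prod_{m\in A}\frac{a_m^{\,l_m-D_m/2\pi i}}{\Gamma(1+l_m-D_m/2\pi i)} .
\]
\end{definition}

This is the normalization of \cite{Wang}. Let $w_0$ be the term with $l=0$. We use the following standard facts.

\begin{proposition}[\cite{GKZ,Sti,CKYZ,Hos}]\label{prop_GKZ}
Let $\log a=-T\lambda'+ib$, with $\lambda'$ near $\lambda$ and $T$ large. The hypersurfaces $uv=W$ are smooth, and their homology groups form a local system. The series $w$ converges, and $w=w_0+O(e^{-cT})$ for bounded $b$. The period of a flat family of cycles solves the GKZ system of $A$ with parameter zero. Every solution of this system is $\ell(w)$ for a linear form $\ell$ on $H^*(X,\C)$.
\end{proposition}

We call $\ell(w_0)$, which is a polynomial in $\log a$, the \emph{leading polynomial} of $\ell(w)$.

\begin{corollary}\label{cor_leading}
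If the period of a flat family of cycles has the same leading polynomial as $Z_t(E)$, then it equals $Z_t(E)$. It suffices that their difference at $\log a=-T\lambda+ib$ tends to zero as $T\to\infty$, for every $b$ in an open set.
\end{corollary}

\begin{proof}
The class $w_0$ is $\exp(-\sum D_m\log a_m/2\pi i)$ times a constant unit, and the $D_m$ generate $H^*(X,\C)$. So the values of $w_0$ span $H^*(X,\C)$, and $\ell(w_0)$ determines $\ell$. Under the second hypothesis, the leading polynomial of the difference vanishes on each line $-\R\lambda+ib$. Hence it vanishes on an open subset of $i\R^A$, and is zero.
\end{proof}

When we work with a single divisor $S$, we translate $A$ and subtract constants from $\lambda$ and $b$, so that $S=D_0$ and $\lambda_0=b_0=0$. This does not change $w$.

\begin{lemma}
If $E$ is one-dimensional of class $\beta$, the leading polynomial of $Z_t(E)$ is
\begin{equation}\label{eq_lead_curve}
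(2\pi i)^n\big(2\pi i\chi(E)-\beta\cdot\log a\big).
\end{equation}
If $S=D_0$ is compact, $a_0=1$ and $E=\cO_S(\sum_{m\ne0}k_mD_m)$, it is $2\pi i\,\mathcal V_0(\tau)$, where $\tau_m=-\log a_m+\pi i(2k_m+1)$ and
\begin{equation}\label{eq_lead_div}
\mathcal V_0(\tau)=\int_Se^{\sum_{m\ne0}\tau_mD_m}\,\frac{\prod_{m\ne0}\Gamma(1+D_m)}{\Gamma(1+c_1(S))}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum D_m=0$, we have $w_0=1-\sum D_m\log a_m/2\pi i+\cdots$, and Riemann--Roch gives \eqref{eq_lead_curve}. In the second case the leading polynomial is $(2\pi i)^{n+1}\int_Sw_0\ch(E)\todd_S$, and $D_0|_S=-c_1(S)$. Absorb $(2\pi i)^n$ by replacing each $D_m$ with $2\pi iD_m$. Then $\todd_S$ becomes $\prod_{m\neq0}e^{\pi iD_m}\Gamma(1+D_m)\Gamma(1-D_m)$, and the formula follows.
\end{proof}

\section{Special Lagrangian Submanifolds through Tropical Geometry}\label{section3}

\subsection{From a Coherent Sheaf to a Tropical Curve}\label{section3.1}

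The \emph{chamber} of $D_m$ is
\[
P_m=\{x\in M_\R\mid\la m,x\ra-\lambda_m\ge\la k,x\ra-\lambda_k\text{ for all }k\in A\}.
\]
Its facets are the sets $P_m\cap P_{m'}$, where $m'$ is a neighbour of $m$ in $\cT$. For $S=D_0$ we write $P=P_0$ and $F_m=P\cap P_m$.

\begin{definition}
A class $\beta$ is \emph{mobile} in $D_0$ if the set $\{m\neq0\mid\beta_m\ne0\}$ consists of neighbours of $0$ with $\beta_m>0$, and either spans at least a plane, or is a pair $\{m,-m\}$ with $\beta_{\pm m}=1$.
\end{definition}

A compact irreducible curve in $D_0$ which meets the open orbit has mobile class. Indeed it lies in no other $D_m$, and it meets only those of neighbours. If these neighbours span a line $\R m$, then the characters in $m^\perp$ are constant on the curve. So it is the closure of an orbit of a one-parameter subgroup, and $\beta_{\pm m}=1$.

\begin{definition}
A \emph{tropical curve} is a connected finite graph $\Gamma$ embedded in $N_\R$, with straight rational edges and positive integer weights, such that the weighted primitive vectors leaving each vertex add up to zero. Each vertex is either trivalent or a \emph{crossing}, with vectors $\pm\xi,\pm\xi'$. We require that $\Gamma$ stays connected when all crossings are pulled apart into their two branches. We also allow a line of weight one with a marked point as its vertex. The unbounded edges are called \emph{ends}.

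The curve has \emph{class} $\beta$ if every end points in the direction of a neighbour $m$ of $0$, and the weights in the direction $m$ add up to $\beta_m$.

View $\Gamma$ in $M_\R$ through the diffeomorphism $d\varphi:M_\R\to N_\R$. It \emph{fits} if its vertices and bounded edges lie in the interior of $P$, and each end of direction $m$ first meets $\partial P$ in the relative interior of $F_m$. Its \emph{truncation} is obtained by cutting the ends at these points.
\end{definition}

For $\varphi=|x|^2/2$, this is how tropical curves are placed in \cite{Wang}.

\begin{lemma}\label{lem_tropical}
Every mobile class is the class of a tropical curve.
\end{lemma}

\begin{proof}
For a pair $\{m,-m\}$ take a line. Otherwise let $\xi_1,\dots,\xi_k$ be any nonzero lattice vectors with sum zero which span at least a plane. We show by induction that they are the weighted end vectors of an immersed trivalent tree whose self-intersections are crossings. For $k=3$ take a single vertex.

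Let $k\ge4$. No line contains $k-1$ of the vectors, so there are two disjoint pairs of independent vectors. Let $\xi_1,\xi_2$ be one of them. By induction there is a tree for $\xi_1+\xi_2,\xi_3,\dots,\xi_k$. Split its first end, at a point beyond all crossings, into rays with vectors $\xi_1$ and $\xi_2$. For all but finitely many choices of the point, the new rays miss the other vertices and crossings and overlap no edge.
\end{proof}

The next notion is in the spirit of the adapted potentials of Zhou \cite{Zhou}. When $n=2$, an edge $[m_1,m_2]$ of $\cT$ is a \emph{conifold edge} if it lies in two triangles whose remaining vertices satisfy $m_3+m_4=m_1+m_2$.

\begin{definition}
A potential $\varphi$ is \emph{adapted} if the following hold.
\begin{itemize}
\item[(A1)] The map $(d\varphi)^{-1}$ sends each $m\in A$ into the interior of $P_m$, and each edge $[m,m']$ of $\cT$ into the interior of $P_m\cup P_{m'}$.
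\item[(A2)] If $n=2$, then for each conifold edge, $d\varphi$ maps an open segment containing $P_{m_1}\cap P_{m_2}$ into a line parallel to $m_3-m_4$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem_adapted}
Adapted potentials exist. For an adapted potential, every mobile class in every toric divisor is the class of a tropical curve which fits.
\end{lemma}

\begin{proof}
For the second assertion, shrink the curve of Lemma \ref{lem_tropical} towards the lattice point of the divisor. Its ends then run close to edges of $\cT$, so it fits by (A1).

We construct the Legendre transform $\psi$ of $\varphi$, for which $d\psi=(d\varphi)^{-1}$. Let $p_m$ be the function on $\Delta$ which is affine on each simplex, equals $1$ at $m$, and vanishes on $A\setminus\{m\}$. Put $q=\sum p_m^2$. For small $\epsilon\ge0$ the function $\lambda+\epsilon q-\epsilon^2|y|^2$ is convex, since it is convex on each simplex and its slope jumps upwards across each wall. For a large constant $C_0$ it has the convex Lipschitz extension
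\[
f_\epsilon(y)=\min_{y'\in\Delta}\big(\lambda(y')+\epsilon q(y')-\epsilon^2|y'|^2+C_0|y-y'|_{\ell^1}\big)
\]
to $N_\R$. Fix an even mollifier $\rho\geq 0$ with small support which is positive near $0$, and put $\psi_\epsilon=f_\epsilon*\rho+\epsilon^2|y|^2$. For $\epsilon>0$ its Legendre transform is a potential.

The function $f_0$ is piecewise linear. Its subdifferential is $P_m\cap[-C_0,C_0]^n$ at $m$, and is $P_m\cap P_{m'}\cap[-C_0,C_0]^n$ inside the edge $[m,m']$. Let $y$ lie on the half of this edge which contains $m$. Then $d\psi_0(y)$ is a convex combination of points of $P_m$, in which every vertex of the subdifferential at $y$ has positive weight. So $d\psi_0(y)$ lies in no chamber other than $P_m$ and $P_{m'}$, and only in $P_m$ if $y=m$. Since $\psi_\epsilon\to\psi_0$ in $C^1$ on compact sets, (A1) holds for small $\epsilon>0$.

For a conifold edge write $y=\frac12(m_1+m_2)+\frac r2(m_3-m_4)+s(m_1-m_2)$. On the two triangles, $p_{m_1}$ and $p_{m_2}$ equal $\frac12(1-|r|)\pm s$. Hence
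\[
\lambda+\epsilon q=(\lambda_{m_1}-\lambda_{m_2})s+2\epsilon s^2+(\text{a function of }r).
\]
Convolution with $\rho$ changes a quadratic polynomial by a constant. So $\psi_\epsilon$ has the same form near the segment $\{s=0,|r|\le\frac12\}$, and $d\psi_\epsilon$ maps this segment injectively into the line containing $P_{m_1}\cap P_{m_2}$. At the barycentres $r=\pm\frac13$ we have $dq=0$, so they go to the endpoints of $P_{m_1}\cap P_{m_2}$. This is (A2).
\end{proof}

\subsection{From an Approximate Solution to a Special Lagrangian Submanifold}

Let $\omega$ be one of the forms \eqref{eq_forms}. Put $y=T\,d\varphi(x/T)\in N_\R$, so that $d^c(T^2\varphi(x/T))=\la y,d\theta\ra$. The circle acts by $(u,v)\mapsto(e^{is}u,e^{-is}v)$ and preserves $\omega$ and $\Omega$. The word \emph{invariant} refers to this action.

We use normalized local coordinates. Let $\mathfrak m$ be one of the monomials $a_mz^m$, or a branch of the geometric mean of two of them; for $\omega^0_\varphi$ we only use $\mathfrak m=1$. Divide $W$ by $\mathfrak m$, divide $u$ and $v$ by $\sqrt{\mathfrak m}$, and keep their names. The sign of the square root is absorbed by the circle action. Put $W_m=a_mz^m/\mathfrak m$ and $h=\sum|W_m|$. The formula for $\Omega$ is unchanged, and
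\[
\omega=dd^c\big(T^2\varphi(x/T)+\Psi(r,h)\big),\qquad r=|u|^2+|v|^2,
\]
where $\Psi=\log(r+h)$ or $\Psi=r/4$.

Consider a region where $|x|/T$, $r$, $h$ and $1/h$ are bounded. There the ambient metric is uniformly equivalent to the Euclidean one in $(u,v,\zeta)$, with bounded derivatives of all orders. At each point, the $m$ with $|W_m|\ge e^{-cT}$ are the vertices of a simplex of $\cT$. They are affinely independent, so $|W|+|dW|\ge c$, and $d(uv-W)$ is bounded below along $Y^t$. Thus $Y^t$ is \emph{uniform} in this region: its intersection with a ball of fixed radius about any of its points is a graph over the tangent space, with derivatives of each order bounded independently of $T$.

\begin{definition}
A \emph{model} consists, for each large $T$, of an oriented $n$-dimensional submanifold $B^+\subset(\C^*)^n$, a choice of $\mathfrak m$ on it, and real functions $\varrho$, $g$ and $\varepsilon>0$ on it. We require that $B=\{\varrho\ge0\}$ is compact and connected, and that within a fixed distance of $B$:
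\begin{itemize}
\item $|x|/T$, $h$ and $1/h$ are bounded, and $B^+$ is uniform;
\item $\varrho$ and $g$ are bounded with all derivatives, and $|\varrho|+|d\varrho|\ge c$;
\item $W-\varrho e^{ig}$ is $O(\varepsilon)$ with all derivatives, $\sup\varepsilon\to0$, and $|d\log\varepsilon|\le C$.
\end{itemize}
\end{definition}

Given a model, put $L^0=\{\zeta\in B,\ |u|=|v|,\ uv=\varrho e^{ig}\}$. Let $\eta$ be $\bar v$, multiplied by $(|\mathfrak m|/\mathfrak m)^{1/2}$ to make it single-valued. It identifies $L^0$ with
\[
\{(\eta,\zeta)\in\C\times B\mid|\eta|^2=\varrho(\zeta)\}.
\]
So $L^0$ is a closed, connected, uniform submanifold of the ambient space. The form $d\arg\eta\wedge\vol_B$ extends to a smooth volume form on it, comparable to the Riemannian one and with bounded derivatives, and we use it as orientation. The nearest point projection to $Y^t$ moves $L^0$ by $O(\varepsilon)$ with all derivatives. The image $L_B\subset Y^t$ is embedded, invariant and uniform, and we identify it with $L^0$.

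\begin{lemma}\label{lem_lift}
Suppose that the $1$-form
\begin{equation}\label{eq_liouville}
\la y,d\theta\ra+2\varrho\,\Psi_r\,dg+\Psi_h\sum_m|W_m|\,d\arg W_m\qquad(r=2\varrho)
\end{equation}
on $B$ is the sum of a closed form and a form $\gamma$. Then
\[
\omega|_{L_B}=d\big(\gamma+O(\varepsilon)\big),\qquad\Omega|_{L_B}=i\,d\arg\eta\wedge d\zeta|_B+O(\varepsilon^{1/3}).
\]
\end{lemma}

\begin{proof}
The form \eqref{eq_liouville} is the restriction to $L^0$ of $d^c$ of the K\"ahler potential. The homotopy formula along the projection gives the first claim.

Off $\eta=0$, the ambient form $d\log u\wedge d\zeta$ restricts on $L^0$ to $i\,d\arg\eta\wedge d\zeta|_B$, because $|\eta|$ and $u/\eta$ are functions on $B$. Where $|\eta|\ge\varepsilon^{1/3}$, the projection changes it by $O(\varepsilon/|\eta|^2)=O(\varepsilon^{1/3})$. Every other point is within $C\varepsilon^{1/3}$ of this set, and both forms have bounded derivatives.
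\end{proof}

Now write $L=L_B$ and $\vartheta=\arg\int_L\Omega$, and set
\[
e_1=\omega|_L,\qquad e_2=\Im(e^{-i\vartheta}\Omega)|_L,\qquad\nu=\Re(e^{-i\vartheta}\Omega)|_L .
\]
If $e_1$ and $e_2$ are small, then $\nu$ is a volume form comparable to the Riemannian one, and we use it for $L^2$ norms. For a $1$-form $\sigma$ put $\star\sigma=\iota_{\sigma^\sharp}\nu$. Let $\Pi$ be the orthogonal projection onto exact $1$-forms, so that $d\star\Pi\sigma=d\star\sigma$. For $x_0\in x(B)$, let $L(x_0,r)$ be the part of $L$ over $\{\zeta\in B\mid|x-x_0|<r\}$. For $\mu\ge0$ put
\[
\|\sigma\|_\mu=\sup_{x_0,\ r\ge1}r^{-\mu}\|\sigma\|_{L^2(L(x_0,r))}.
\]
The following is a version of McLean's argument \cite{McL} in which the size of $L$ plays no role.

\begin{proposition}\label{prop_perturb}
Suppose that $e_1,e_2\to0$ uniformly as $T\to\infty$, and that for some $\mu\ge0$:
\begin{itemize}
\item[(a)] $e_j=d\gamma_j$ for $L^2$ forms $\gamma_j$ with $\|\gamma_j\|_\mu\to0$;
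\item[(b)] $\|\Pi\sigma\|_\mu\le C\|\sigma\|_\mu$ for all invariant $1$-forms $\sigma$.
\end{itemize}
Then for large $T$, a $C^1$-small isotopy carries $L$ to a smooth embedded special Lagrangian submanifold.
\end{proposition}

\begin{proof}
By averaging we may assume that the $\gamma_j$ are invariant, and we use only invariant forms. Let $\mathcal X$ be the space of $1$-forms with the norm $\|\sigma\|_\mu+\|\sigma\|_{C^{1,1/2}}$. Let $\mathcal Y$ be the space of pairs $\gamma'=(\gamma_1',\gamma_2')$ of a $1$-form and an $n$-form, with the norm $\|\gamma'\|_\mu+\|d\gamma'\|_{C^{0,1/2}}$. The $e_j$ have bounded derivatives, so $\gamma=(\gamma_1,\gamma_2)$ tends to zero in $\mathcal Y$.

Define $\mathcal R\gamma'=\gamma_1'-\Pi(\gamma_1'+\star^{-1}\gamma_2')$. Then $\sigma=\mathcal R\gamma'$ solves
\[
d\sigma=d\gamma_1',\qquad d\star\sigma=-d\gamma_2'.
\]
By (b) we have $\|\sigma\|_\mu\le C\|\gamma'\|_\mu$. This controls the $L^2$ norm of $\sigma$ on every unit ball. The interior Schauder estimate for the elliptic system $(d,d\star)$ then shows that $\mathcal R:\mathcal Y\to\mathcal X$ is bounded independently of $T$.

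Let $j_s=\exp(sJ\sigma^\sharp):L\to Y^t$. For a closed form $\Xi$ we have $j_1^*\Xi=\Xi|_L+d\int_0^1j_s^*(\iota_{\partial_sj_s}\Xi)\,ds$. At $s=0$ the integrand is $-\sigma$ for $\Xi=\omega$, and is $\star\sigma$ for $\Xi=\Im(e^{-i\vartheta}\Omega)$. Hence
\[
j_1^*\omega=d\big(\gamma_1-\sigma+q_1(\sigma)\big),\qquad j_1^*\Im(e^{-i\vartheta}\Omega)=d\big(\gamma_2+\star\sigma+q_2(\sigma)\big).
\]
Here $q(\sigma)=Q(\sigma,\nabla\sigma)\sigma$, with $Q$ smooth and $Q(0,0)=0$. The left sides depend only on the $1$-jet of $\sigma$, so $dq(\sigma)$ is also a smooth function of $(\sigma,\nabla\sigma)$, and it vanishes to second order at zero. All bounds on these functions are uniform. Therefore, for small $\sigma$ and $\sigma'$,
\[
\|q(\sigma)-q(\sigma')\|_{\mathcal Y}\le C(\|\sigma\|_{\mathcal X}+\|\sigma'\|_{\mathcal X})\|\sigma-\sigma'\|_{\mathcal X}.
\]
So $\sigma\mapsto\mathcal R(\gamma+q(\sigma))$ has a fixed point of norm $O(\|\gamma\|_{\mathcal Y})$, and for it both pullbacks vanish. The map $j_1$ is an embedding because $L$ is uniform. Its image is minimal for a conformal metric, and hence smooth.
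\end{proof}

From now on $R=T^{1/5}$.

\begin{corollary}\label{cor_thin}
Suppose that a model has $cT\le\vol B\le CT$, and that $\varepsilon$ and the form $\gamma$ of Lemma \ref{lem_lift} are $O(e^{-cR})$. Suppose that for a constant $\vartheta_0$, the real part of $e^{-i\vartheta_0}d\zeta|_B$ is at least $c\vol_B$, while its imaginary part is $O(R/T)$ and is supported in $O(R)$ unit balls. Then the conclusion of Proposition \ref{prop_perturb} holds, and $\int_{L_B}\Omega=2\pi i\int_Bd\zeta+o(1)$.
\end{corollary}

\begin{proof}
The last claim follows from Lemma \ref{lem_lift}. Take $\mu=0$, so that $\|\cdot\|_0$ is the $L^2$ norm and (b) is trivial. The form $e_1$ has bounded derivatives and a primitive of size $O(e^{-cR})$, so it satisfies the hypotheses.

Cover $L$ by $O(T)$ balls $O_k$ of a fixed small radius, with bounded overlap. We have $\vartheta=\vartheta_0+\pi/2+O(R^2/T^2)$. So $e_2\to0$ uniformly, and $\sum_k\sup_{O_k}|e_2|=O(R^2/T)$. By the Poincar\'e inequality along a chain of balls, the means of a function $f$ on any two of the $O_k$ differ by at most $CT^{1/2}\|df\|_{L^2}$. Since $\int e_2=0$, we get
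\[
\Big|\int_Lfe_2\Big|\le CT^{1/2}\frac{R^2}T\|df\|_{L^2}=CT^{-1/10}\|df\|_{L^2}.
\]
Hence $e_2$ has a primitive of $L^2$ norm $O(T^{-1/10})$.
\end{proof}

\subsection{From a Tropical Curve to a Special Lagrangian Submanifold}

\subsubsection{The construction of the model}

Let $E$ and $\Gamma$ be as in Theorem \ref{thm_curve}, and let $\mathfrak m$ be the monomial of $S=D_0$. For $x$ in the interior of $P$ we have $\lambda\cdot\beta=\sum_{m\neq 0}\beta_m(\lambda_m-\la m,x\ra)>0$. Set
\[
\kappa=\frac{2\pi\chi(E)-b\cdot\beta}{T\,\lambda\cdot\beta},\qquad\theta'=\theta-\kappa x,\qquad\varsigma_m=e^{-i(b_m+\kappa T\lambda_m)}.
\]
The numbers $\varsigma_m$ do not depend on $T$, and $\prod\varsigma_m^{\beta_m}=e^{-2\pi i\chi(E)}=1$. Since $\la y,dx\ra$ is exact, $d\la y,d\theta\ra=d\la y,d\theta'\ra$.

We assign a phase $\varsigma_e\in U(1)$ to each oriented edge $e$, subject to three rules. Reversing $e$ inverts $\varsigma_e$. The product over the edges leaving a vertex is $1$. An outward end with vector $km$ has phase $\varsigma_m^k$. Since $\prod\varsigma_m^{\beta_m}=1$, these equations can be solved along a spanning tree. The solutions form a coset of the torus $H_1(\Gamma,U(1))$.

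Through each crossing there is a cycle which arrives along one branch and leaves along the other. Moving along this cycle in the torus changes the product of the phases of two opposite outgoing edges. So we can choose the phases in such a way that this product is not $1$ at any crossing.

The pieces of the model are as follows.

\emph{Edges.} Let $e$ have weighted vector $\xi$ and pass through the point $p$. Its cylinder is
\[
\{y\in Tp+\R\xi,\ e^{i\la\xi,\theta'\ra}=-\varsigma_e\}.
\]
It is Lagrangian for $d\la y,d\theta'\ra$, and does not depend on the orientation of $e$. Its tangent space in the coordinate $\zeta$ is spanned by $i\xi^\perp$ and $(1+i\kappa)\dot x$, where $\dot x=(\operatorname{Hess}\varphi)^{-1}\xi$. So $d\zeta$ restricts to a nonzero real multiple of $i^{n-1}(1+i\kappa)$.

\emph{Vertices.} Let $p$ be a trivalent vertex or a crossing, and let $V\subset N_\R$ be the plane spanned by its edges. Orient $V$, and let $\operatorname{ar}$ be its area form for the inner product $(\operatorname{Hess}\varphi)^{-1}$, evaluated at $(d\varphi)^{-1}(p)$. The functions
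\[
\mathsf z^\xi=\exp\big(\operatorname{ar}(\xi,y-Tp)+i\la\xi,\theta'\ra\big),\qquad\xi\in V\cap N,
\]
make $\{y\in Tp+V\}$ a bundle of $(n-2)$-tori over $\Hom(V\cap N,\C^*)\cong(\C^*)^2$. In orthonormal coordinates whose first two axes span $V$,
\begin{equation}\label{eq_HK}
d\log\mathsf z_1\wedge d\log\mathsf z_2=\Re\big((dy_1+id\theta_1')\wedge(dy_2+id\theta_2')\big)+i\sum_{j=1}^2dy_j\wedge d\theta_j'.
\end{equation}
So the preimage of a smooth complex curve is Lagrangian, and $\bigwedge_{j=1}^n(dy_j+id\theta_j')$ restricts on it to a real multiple of $i^{n-1}$. Within distance $O(R)$ of $Tp$, this form agrees with a real multiple of $d\zeta$ up to $O(R/T)$.

Let $\xi_1,\dots,\xi_k$ be the vectors leaving $p$, in counterclockwise order, and let $\varsigma_{(1)},\dots,\varsigma_{(k)}$ be their phases. The points $s_j=\xi_1+\dots+\xi_j$, with $j\in\Z/k$, are the vertices of a convex polygon. Put
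\[
f_p=\sum_jc_j\mathsf z^{s_j},\qquad c_{j-1}/c_j=\varsigma_{(j)}.
\]
The side from $s_{j-1}$ to $s_j$ gives tentacles of $\{f_p=0\}$ asymptotic to $\mathsf z^{\xi_j}=-\varsigma_{(j)}$, which is the cylinder of the $j$-th edge. A trinomial of this kind defines a smooth curve. At a crossing, the curve is singular only if $c_0c_2=c_1c_3$, and our choice of phases excludes this.

If $\xi_j=lm$ is the vector of an end and $l\ge2$, we replace the two terms of $f_p$ on that side by
\[
c_{j-1}\mathsf z^{s_{j-1}}\prod_{q=1}^l(1+r_q\varsigma_m^{-1}\mathsf z^m),
\]
with distinct positive numbers $r_q$ whose product is $1$. This keeps the coefficients $c_j$. We can vary the coefficient of $\mathsf z^{s_{j-1}+m}$ alone by moving the $r_q$, and only finitely many of its values give a singular curve. So the curve can still be taken smooth. The cylinder of the end is replaced by $l$ cylinders over distinct parallel lines, each with $e^{i\la m,\theta'\ra}=-\varsigma_m$.

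The polynomial $f_p$ is independent of $T$. The closure of $\{f_p=0\}$ in the toric surface of the polygon is a smooth ample curve transverse to the boundary. Hence its preimage is connected, and each tentacle is the graph of an exponentially decaying closed $1$-form over a component of a cylinder. This form has an exponentially decaying primitive, which we cut off between the distances $R$ and $R+1$. This joins the vertex pieces to the cylinders. The result is a connected uniform submanifold $B^+$ on which $\la y,d\theta\ra$ is closed. We orient it by $\Re(i^{1-n}d\zeta)$.

\emph{Ends.} There are $\beta_m$ outgoing cylinders in the direction $m$. The function $\ell=\la m,x\ra-T\lambda_m$ increases along each of them at a rate bounded below. By the choice of $\varsigma_m$,
\[
W_m=-e^{(1+i\kappa)\ell}
\]
on these cylinders. Since $\Gamma$ fits, all $W_k$ with $k\neq0,m$ are $O(e^{-cT})$ where $\ell\le1$, and we discard the part where $\ell\geq1$. On the outer half of the end define $\varrho$ and $g$ by $\varrho e^{ig}=1-e^{(1+i\kappa)\ell}$, where $\varrho$ has the sign of $-\ell$ and $|g|<\pi/2$. These functions are smooth across $\ell=0$. Halfway along the end they are exponentially close to $1$ and $0$. We cut them off there, as functions of $\ell$, and put $\varrho=1$ and $g=0$ on the rest of $B^+$.

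We obtain a model with $\varepsilon=e^{-cT}$. Up to $O(e^{-cT})$, the last two terms of \eqref{eq_liouville} are supported on the ends and have the form $f(\ell)\,d\ell$, which is closed. So Corollary \ref{cor_thin} applies, with $\vartheta_0=\arg(i^{n-1}(1+i\kappa))$.

\subsubsection{Evaluation of the central charge}

\begin{proof}[Proof of Theorem \ref{thm_curve}]
Corollary \ref{cor_thin} gives the special Lagrangian submanifold $L^t$. It lies within a bounded distance of the dilated truncation of $\Gamma$, and conversely. The last assertion of the theorem is Lemma \ref{lem_adapted}. It remains to compute $I=(2\pi i)^{1-n}\int_Bd\zeta$.

Deform $B$ through the maps $\zeta\mapsto sx+i\theta$, with $0\le s\le1$. At $s=0$ the corresponding value of $I$ is purely imaginary. By Stokes' theorem, its derivative in $s$ is $(2\pi i)^{1-n}\int_{\partial B}\iota_xd\zeta$. The boundary consists of $\beta_m$ tori for each $m\ne0$. On such a torus $x$ is constant, and $\theta$ runs over a translate of $m^\perp/2\pi(m^\perp\cap M)$. Since $m$ is primitive, the torus contributes $\pm\la m,x\ra=\pm T\lambda_m$. The sign is $+$, because $\la m,\dot x\ra>0$ in the outward direction. Thus $\Re I=T\lambda\cdot\beta$.

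Only the vertex regions contribute to $\Im((1-i\kappa)I)$, which is therefore $O(R^2/T)$. It follows that
\[
C_t(L^t)=(2\pi i)^n(1+i\kappa)T\lambda\cdot\beta+o(1)=(2\pi i)^n\big(2\pi i\chi(E)-\beta\cdot\log a\big)+o(1).
\]
All our choices can be made continuously in $T$, and in $b$ near its given value. So the classes $[L^t]=[L_B]$ form a flat family. By \eqref{eq_lead_curve} and Corollary \ref{cor_leading}, its period is exactly $Z_t(E)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_flat}]
Take an adapted $\varphi$, and let $L$ represent $E$ for $\omega^0_\varphi$. The K\"ahler forms $(1-s)\omega^0_\varphi+s\omega^t$ are complete and uniformly equivalent. Their derivative in $s$ has a primitive of size $O(1+|x|)$ for fixed $t$, so Moser's flow exists for $0\le s\le1$. It carries $L$ to a Lagrangian submanifold for $\omega^t$ with the same period. The intermediate submanifolds are totally real, so $\arg\Omega$ stays null-homotopic on them.

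If a tropical curve fits for $|x|^2/2$, then Theorem \ref{thm_curve} applies to $\omega^t$ directly. For $\mathbb P^n$ the chamber is a simplex, and its inscribed sphere touches each facet at an interior point. So a tropical curve fits after it is shrunk towards the centre of this sphere.
\end{proof}

\subsection{From a Line Bundle on a Divisor to a Special Lagrangian Sphere}\label{section3.4}

\subsubsection{The construction of the model}

Let $S=D_0$ be compact, so that $P$ is a simple polytope, and let $\mathfrak m$ be its monomial. Write $E=\cO_S(\sum_{m\neq0}k_mD_m)$, and set $\hat b_m=b_m-\pi(2k_m+1)$ and $G=(\operatorname{Hess}\varphi)^{-1}$. There is a unique constant $\kappa_0$ for which the Neumann problem
\begin{equation}\label{eq_Neumann}
\dv(G\,dU)=\kappa_0\ \text{ in }P,\qquad\la m,G\,dU\ra=-\hat b_m\ \text{ on each facet }F_m
\end{equation}
has a weak solution $U\in H^1(P)$. The form $dU$ depends linearly on $\hat b$.

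\begin{lemma}\label{lem_Neumann}
There is $\alpha\in(0,\frac12)$ such that $U\in C^{1,\alpha}(P)$.
\end{lemma}

This is proved in Appendix \ref{appA}. Interior estimates then give $|\nabla^kU|\le C_k\operatorname{dist}(\cdot,\partial P)^{1+\alpha-k}$ for $k\ge2$. Fix an interior point $x_c$ of $P$, and put
\[
U_T(x)=U\big(x_c+(1-T^{-1})(x-x_c)\big),\qquad\Theta(x)=(G\,dU_T)(x/T).
\]
The map $\Theta$ is smooth within a fixed distance of $TP$. Let $\delta(x)=1+\operatorname{dist}(x,\partial(TP))$ and $\ell_m=\la m,x\ra-T\lambda_m$. Then
\begin{equation}\label{eq_Theta}
\begin{gathered}
|\nabla^k\Theta|\le C_kT^{-\alpha}\delta^{\alpha-k}\quad(k\ge1),\qquad\dv\Theta=\frac{\kappa_0}T+O\Big(\frac1{T\delta}\Big),\\
|\hat b_m+\la m,\Theta\ra|\le CT^{-\alpha}(1+|\ell_m|)^\alpha\quad(m\neq0).
\end{gathered}
\end{equation}
The first line follows from the interior estimates and \eqref{eq_Neumann}. For a neighbour $m$ of $0$, the second line follows from the boundary condition, since $\operatorname{dist}(x,TF_m)\le C(1+|\ell_m|)$. For the other $m$ it is trivial, since $|\ell_m|\ge cT$.

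Let $B^+$ be the graph $\theta=\Theta(x)$, and put
\[
\varrho=1-\sum_{m\ne0}e^{\ell_m},\qquad g=0,\qquad D=\{\varrho\ge0\}\subset TP .
\]
We have $|\varrho|+|d\varrho|\geq c$ for the same reason as for $W$. On $B^+$ we have $W_m=-e^{\ell_m}e^{i(\hat b_m+\la m,\Theta\ra)}$. So by \eqref{eq_Theta} we obtain a model with $\varepsilon=T^{-\alpha}e^{-c\delta}$. Since $\varrho$ is concave, $L=L_B$ is diffeomorphic to the boundary of the convex body $\{|\eta|^2\le\varrho\}$, which is a sphere.

The form $\la y,d\Theta\ra$ is closed, because $\la dy,\Theta\ra=d(TU_T(x/T))$. The rest of \eqref{eq_liouville} is $O(T^{-\alpha})$. Hence $e_1$ and one of its primitives are $O(T^{-\alpha})$.

Next, \eqref{eq_Theta} and $\alpha<\frac12$ give
\[
d\zeta|_B=\det(1+i\nabla\Theta)\,dx=\big(1+i\kappa_0/T+O(T^{-\alpha}/\delta)\big)dx .
\]
By Lemma \ref{lem_lift},
\[
\Omega|_L=i\big(1+i\kappa_0/T+O(T^{-\alpha/3}/\delta)\big)\,d\arg\eta\wedge dx.
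\]
The mean of $1/\delta$ over $D$ is $O(T^{-1}\log T)$, and $\delta\le CT$. Therefore
\begin{equation}\label{eq_e2}
|e_2|\le CT^{-\alpha/3}(\log T)/\delta .
\end{equation}

The linear theory on $L$ is contained in the next lemma, which is proved in Appendix \ref{appB}.

\begin{lemma}\label{lem_linear}
\begin{enumerate}
\item An invariant top form $e$ on $L$ with $\int e=0$ and $|e|\le1/\delta$ has a primitive bounded by $C\log T$.
\item Condition \textup{(b)} of Proposition \ref{prop_perturb} holds for every $\mu\in[0,n/2)$.
\end{enumerate}
\end{lemma}

The set $L(x_0,r)$ has volume at most $C\min(r,T)^n$, so $\|\gamma\|_\mu\le CT^{n/2-\mu}\sup|\gamma|$. Take $\mu=n/2-\alpha/4$. By \eqref{eq_e2} and Lemma \ref{lem_linear}, the forms $e_1$ and $e_2$ have primitives with $\|\gamma_j\|_\mu\le CT^{-\alpha/12}\log^2T$. Proposition \ref{prop_perturb} now deforms $L$ to an embedded special Lagrangian sphere.

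\subsubsection{Evaluation of the central charge}

For Fano $S$ the following volume computation is contained in \cite{Iri23}; related asymptotics are in \cite{AGIS,Yam22}.

\begin{proof}[Proof of Theorem \ref{thm_divisor}]
For real $\tau=(\tau_m)_{m\ne0}$ put
\[
V(\tau)=\vol\Big\{x\Bigm|\sum_{m\ne0}e^{\la m,x\ra-\tau_m}\le1\Big\},\qquad V_{\rm trop}(\tau)=\vol\{x\mid\la m,x\ra\le\tau_m\text{ for }m\neq0\}.
\]
At $\log a_m=-\tau_m+\pi i(2k_m+1)$, the mirror contains the real sphere $\{\theta=0,\ v=\bar u\}$, whose period is $2\pi iV(\tau)$. When $\hat b$ is scaled to zero, $L_B$ moves continuously to this sphere with $\tau=T\lambda$. So both belong to one flat family. By Proposition \ref{prop_GKZ} there is a polynomial $\mathcal V$ with $V(\tau)=\mathcal V(\tau)+O(e^{-cT})$ for $\tau=T\lambda'$ and $\lambda'$ near $\lambda$. By Corollary \ref{cor_leading}, it suffices to show that $\mathcal V$ is the polynomial $\mathcal V_0$ of \eqref{eq_lead_div}.

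Let $k=|A|-1$ and $\Sigma=\{s\in\R_{>0}^k\mid\sum s_m\le1\}$. By Fubini's theorem, both sides of
\[
k\int_0^1(1-s)^{k-1}V\big((\tau_m+\log s)_m\big)\,ds=k!\int_\Sigma V_{\rm trop}\big((\tau_m+\log s_m)_m\big)\,ds
\]
are equal to $\int\max(0,1-\sum e^{\la m,x\ra-\tau_m})^k\,dx$. The regions where $s$, or some $s_m$, is less than $e^{-cT}$ contribute exponentially little. Elsewhere we may replace $V$ by $\mathcal V$, and $V_{\rm trop}(\tau)$ by the volume polynomial $\int_Se^{\sum\tau_mD_m}$. Dirichlet's integral then gives an identity of polynomials,
\[
k\int_0^1(1-s)^{k-1}\mathcal V\big((\tau_m+\log s)_m\big)\,ds=\int_Se^{\sum\tau_mD_m}\,\frac{k!\prod_{m\neq0}\Gamma(1+D_m)}{\Gamma(1+k+c_1(S))}.
\]
By Euler's beta integral, $\mathcal V_0$ satisfies the same identity. The operator on the left preserves the top degree part of a polynomial, so it is injective. Hence $\mathcal V=\mathcal V_0$.
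\end{proof}

\section{The Case of Threefolds}\label{section4}

In this section $n=2$, the potential is adapted, and $\omega=\omega_\varphi$. A conifold edge corresponds to a curve with normal bundle $\cO(-1)^{\oplus2}$. Its class has entries $(-1,-1,1,1)$ at $m_1,\dots,m_4$, so it is not mobile. Its mirror runs along the wall $P_{m_1}\cap P_{m_2}$.

\begin{proposition}\label{prop_conifold}
For small $t$, every line bundle $E$ on the curve of a conifold edge is represented by a special Lagrangian $3$-sphere.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the geometric mean of the monomials of $m_1$ and $m_2$. Define $\Lambda=\Lambda_1+i\Lambda_2$ by $2\Lambda=2\pi i\chi(E)-\beta\cdot\log a$. Then $\Lambda_1=T\lambda\cdot\beta/2>0$, and $\Lambda_2$ is independent of $T$. On the universal cover of $(\C^*)^2$ there are affine coordinates with $d\zeta=\pm d\zeta_1\wedge d\zeta_2$ and
\[
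W_{m_1}=e^{\zeta_2/2},\quad W_{m_2}=e^{-\zeta_2/2},\quad W_{m_3}=-e^{\zeta_1-\Lambda},\quad W_{m_4}=-e^{-\zeta_1-\Lambda}.
\]
The deck transformations are the translations by $(\pi ik_1,2\pi ik_2)$ with $k_1\equiv k_2\pmod2$.

Choose an odd function $f(s)$ which is linear for $|s|\le\Lambda_1-R-1$, equals $\Lambda_2$ for $s\ge\Lambda_1-R$, and has all derivatives $O(1/T)$. On the surface $\zeta_1=s+if(s)$, $\zeta_2=i\theta_2$ put
\[
\varrho=2\cos(\theta_2/2)-2e^{-\Lambda_1}\cosh s,\qquad g=0.
\]
Let $B$ be the part where $|\theta_2|\le\pi$ and $\varrho\ge0$, and let $B^+$ be a small neighbourhood of fixed size. As $\varrho$ is concave, $B$ is a disc and $L_B$ is a sphere. The disc keeps a fixed distance from its deck translates: for $k_1\ne0$ because $f'$ is small, and for $k_1=0$ because then $|k_2|\geq2$. Where $\varrho$ and $\partial_{\theta_2}\varrho$ are small, $|\partial_s\varrho|$ is close to $2$. The other monomials are $O(e^{-cT})$, and $W_{m_3}$ and $W_{m_4}$ are each real and negative wherever their modulus exceeds $e^{-R}$. So we have a model with $\varepsilon=e^{-R}$.

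In the dual coordinates, $\la y,d\theta\ra=y_1f'(s)\,ds+y_2\,d\theta_2$. Here $y_1$ depends only on $s$, and $y_2$ is constant by (A2). So this form is closed. In the last term of \eqref{eq_liouville}, the contributions of $m_1$ and $m_2$ cancel, and the rest is $O(e^{-R})$. Finally, $d\zeta_1\wedge d\zeta_2=i(1+if'(s))\,ds\wedge d\theta_2$ on $B$. So Corollary \ref{cor_thin} applies.

Since $\int_{-\pi}^\pi\log(2\cos(\theta_2/2))\,d\theta_2=0$, we have
\[
\int_Bds\,d\theta_2=\int_{-\pi}^\pi2\log\big(2e^{\Lambda_1}\cos(\theta_2/2)\big)\,d\theta_2+o(1)=4\pi\Lambda_1+o(1).
\]
Also $\int_Bf'\,ds\,d\theta_2=4\pi\Lambda_2+o(1)$. For the appropriate orientation, the period is therefore $(2\pi i)^2\,2\Lambda+o(1)$. This agrees with \eqref{eq_lead_curve}. The construction is continuous in $T$ and $b$, so Corollary \ref{cor_leading} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threefold}]
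(1) For a point we have $Z_t(E)=(2\pi i)^3$. Take $B=\{x=Tx_0\}$ with $x_0$ inside a chamber, and put $\varrho=1$ and $g=0$. Then $L_B$ is a torus of bounded diameter with period $(2\pi i)^3$, and its errors are exponentially small. So Proposition \ref{prop_perturb} applies with $\mu=0$.

There is a regular function on $X$ with divisor $\sum D_m$, and the complement of this divisor is affine. So a compact irreducible subvariety of positive dimension lies in some $D_m$. If it is a surface, Theorem \ref{thm_divisor} applies. If it is a curve meeting the open orbit of $D_m$, Theorem \ref{thm_curve} applies. Otherwise it is the toric curve of an interior edge $[m_1,m_2]$. Its class has entries $(\beta_1,\beta_2,1,1)$ at the vertices of the two adjacent triangles, with $\beta_1+\beta_2=-2$, and we may assume $\beta_1\le\beta_2$. If $\beta_2\ge0$, the class is mobile in $D_{m_1}$. If $\beta_2=-1$, we use Proposition \ref{prop_conifold}.

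(2) A stable sheaf of dimension zero is a point. Let $E$ be stable of dimension one, and write $\operatorname{sl}$ for the slope. Tensoring with $K_S$ lowers the slope of every subsheaf, so $\Hom(E,E\otimes K_S)=0$. Hence the tautological section annihilates $E$, and $E$ is a sheaf on $S$.

Suppose that $\beta$ is not nef. Then $C\cdot\beta<0$ for a $(-1)$-curve $C\subset S$. Take the least $d$ with $\operatorname{sl}\cO_C(d)\ge\operatorname{sl}E$. We have $\chi_S(\cO_C(d),E)=-C\cdot\beta>0$ and $\Ext^2_S(\cO_C(d),E)=\Hom(E,\cO_C(d-1))^*=0$. So there is a nonzero map $\cO_C(d)\to E$. It is an isomorphism by stability, and (1) applies.

Suppose that $\beta$ is nef. Then it is mobile, and Theorem \ref{thm_curve} applies, unless it is $k\ge2$ times the fibre class of a conic bundle. In that case $E$, being simple, is a sheaf on a single fibre. A smooth fibre carries no stable sheaf of rank $k$. So let the fibre be two lines meeting at a point $o$, and let $E_1,E_2$ be the restrictions of $E$ to them modulo torsion. Then
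\[
E_1(-o)\oplus E_2(-o)\subset E\subset E_1\oplus E_2 .
\]
A summand $\cO(d)$ of $E_j$ satisfies $\operatorname{sl}\cO(d-1)<\operatorname{sl}E<\operatorname{sl}\cO(d)$, so $E_j=\cO(d_j)^{\oplus k}$. Since $E$ does not contain $\cO(d_j)$, we have $E\cap E_j=E_j(-o)$. Thus $E$ is glued from $E_1$ and $E_2$ by an isomorphism of their fibres at $o$. It is then a sum of $k$ line bundles, which contradicts stability.
\end{proof}

\begin{remark}
For a mobile class $\beta$ in a surface $S$, the manifold $L^t$ is the boundary of the product of $B$ with a disc. The polygons of the vertices tile a polygon of area $\beta^2/2$, so $\chi(B)=-\beta^2$. Hence $L^t$ is the connected sum of $\beta^2+1$ copies of $S^1\times S^2$. By \cite{McL} its deformations form a space of real dimension $\beta^2+1$. For a del Pezzo surface, this is the complex dimension of the moduli space of stable sheaves of class $\beta$, as mirror symmetry predicts.
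\end{remark}

\appendix

\section{Proof of Lemma \ref{lem_Neumann}}\label{appA}

For related estimates on polyhedral cones see \cite{EL}. The argument below is the one used for harmonic maps in \cite{GH}. We need one result on convex domains.

\begin{theorem}[\cite{BL}, Theorem 1.1]\label{thm_BL}
Let $Q$ be a bounded convex domain, and let $Q_r$ be its intersection with the ball of radius $r$ about a point of $\bar Q$. If $H\in H^1(Q_{4r})$ is harmonic and has zero normal derivative on $\partial Q$ in the weak sense, then $\sup_{Q_r}|dH|^2\le Cr^{-n}\int_{Q_{4r}}|dH|^2$. The constant depends only on $n$ and $r^n/\vol Q_r$.
\end{theorem}

By a covering argument, $4r$ may be replaced by $2r$.

\begin{proof}[Proof of Lemma \ref{lem_Neumann}]
The statement is local. The facets through a given point have independent normals, so there is a vector $\Theta_0$ with $\la m,\Theta_0\ra=-\hat b_m$ for all of them. Since $G\,d\la d\varphi,\Theta_0\ra=\Theta_0$, we may subtract $\la d\varphi,\Theta_0\ra$ from $U$ and assume that the boundary data vanish near this point.

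Let $x_0\in P$ be a nearby point. Choose linear coordinates with $G(x_0)=1$, and let $Q_r$ be the intersection of $P$ with the ball of radius $r$ about $x_0$. For $r\le r_0$, the facets which meet $Q_r$ have independent normals. Let $\mathcal L_r$ be the space of constant covectors orthogonal to these normals. It grows as $r$ decreases. All constants below are uniform in $x_0$.

\emph{Step 1: constant coefficients.} Let $H$ be as in Theorem \ref{thm_BL} on a ball of radius larger than $r$, and put
\[
\operatorname{osc}(r)=\min_{q\in\mathcal L_r}\sup_{Q_r}|dH-q|^2.
\]
Subtracting a linear function, we may assume that $\operatorname{osc}(r)=\sup_{Q_r}|dH|^2$. Put $\Phi=\operatorname{osc}(r)-|dH|^2\ge0$. By reflection, $H$ is smooth up to the open facets, and $\Phi$ has zero normal derivative there. Hence
\begin{equation}\label{eq_Bochner}
\int\nabla\Phi\cdot\nabla f=2\int|\nabla^2H|^2f
\end{equation}
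for Lipschitz functions $f$ supported in the ball which vanish near the faces of codimension two. Replacing $f$ by $f^2$ gives $\int|\nabla^2H|^2f^2\le4\operatorname{osc}(r)\int|\nabla f|^2$. These faces have zero capacity. So $\nabla^2H$ is locally in $L^2$, and \eqref{eq_Bochner} holds without the vanishing condition.

Let $x_1$ be an interior point of $Q_{r/16}$. Take for $f$ the Green function of the Euclidean ball of radius $r/2$ about $x_1$, with pole $x_1$, extended by zero; the pole is harmless as $\Phi$ is smooth there. The intersection of this ball with $P$ is convex, so the outward derivative of $f$ on its boundary is nonpositive. The left side of \eqref{eq_Bochner} is therefore at most $\Phi(x_1)$. Also $f\ge cr^{2-n}$ on $Q_{r/4}$. Taking the infimum over $x_1$ gives
\[
\mathcal D:=r^{2-n}\int_{Q_{r/4}}|\nabla^2H|^2\le C\big(\operatorname{osc}(r)-\operatorname{osc}(r/16)\big).
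\]
A facet which meets $Q_{r/8}$ meets $Q_{r/4}$ in area at least $cr^{n-1}$, and the normal component of $dH$ vanishes on it. By the Poincar\'e and trace inequalities, the projection $q\in\mathcal L_{r/8}$ of the mean of $dH$ over $Q_{r/4}$ satisfies $r^{-n}\int_{Q_{r/4}}|dH-q|^2\le C\mathcal D$. Theorem \ref{thm_BL}, applied to $H-\la q,x\ra$, gives $\operatorname{osc}(r/16)\le C\mathcal D$. Hence $\operatorname{osc}(r/16)\le\frac C{C+1}\operatorname{osc}(r)$.

Put $\mathcal E(H,r)=\min_{q\in\mathcal L_r}\int_{Q_r}|dH-q|^2$. Iterating, and using Theorem \ref{thm_BL} once more, we find $\alpha_0>0$ such that every solution $H$ on $Q_r$ satisfies
\[
\mathcal E(H,\tau r)\le C\tau^{n+2\alpha_0}\mathcal E(H,r)\qquad(0<\tau<1).
\]

\emph{Step 2: variable coefficients.} Let $H$ be the solution of the constant coefficient problem on $Q_r$ which agrees with $U$ on the spherical part of the boundary. Testing both equations with $U-H$ gives
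\[
\int_{Q_r}|dU-dH|^2\le Cr^2\int_{Q_r}(1+|dU|^2).
\]
By Theorem \ref{thm_BL}, $\int_{Q_{\tau r}}|dU|^2\le C(\tau^n+r^2)\int_{Q_r}|dU|^2+Cr^{n+2}$. The standard iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} yields $\int_{Q_r}|dU|^2\le Cr^{n-1}$. Step 1 now gives
\[
\mathcal E(U,\tau r)\le C\tau^{n+2\alpha_0}\mathcal E(U,r)+Cr^{n+1}.
\]
The same lemma yields $\mathcal E(U,r)\le Cr^{n+2\alpha}$ for $0<\alpha<\min(\alpha_0,\frac12)$. By Campanato's criterion, $dU$ is $\alpha$-H\"older continuous.
\end{proof}

\section{Proof of Lemma \ref{lem_linear}}\label{appB}

We keep the notation of Section \ref{section3.4}, and regard invariant functions on $L$ as functions on $D$. Write $\mathbb B(x,r)$ for Euclidean balls. Fix $R_0$ so large that $\varrho\ge\frac12$ on $P'=Tx_c+(T-R_0)(P-x_c)$. Over $P'$, the norm $|df|$ on $L$ is comparable to the Euclidean norm $|\nabla f|$.

Along a segment in $D$, the function $|\eta|=\sqrt\varrho$ is concave and bounded by $1$. So a segment of bounded length lifts to a path of bounded length in $L$. Every $x\in D$ is within a bounded distance of a unit ball contained in $P'$. Since $L$ is uniform, the Poincar\'e inequality along such paths gives
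\begin{equation}\label{eq_transfer}
\int_{L(x,1)}|f|^k\le C\int_{P'\cap\mathbb B(x,C)}|f|^k\,dx+C\int_{L(x,C)}|df|^k\qquad(k=1,2)
\end{equation}
for invariant $f$.

\begin{proof}[Proof of Lemma \ref{lem_linear}]
(1) Let $f$ be invariant with mean zero on $P'$. Let $P'_s$ be the dilate of $P'$ about $Tx_c$ with ratio $s\in[\frac12,1]$. The trace and Poincar\'e inequalities give
\[
\int_{\partial P'_s}|f|+\frac1T\int_{P'}|f|\le C\int_{P'}|\nabla f|.
\]
We have $\delta\ge c(1+(1-s)T)$ on $P'_s$. Integrating in $s$ gives $\int_{P'}|f|/\delta\le C\log T\int_{P'}|\nabla f|$. With \eqref{eq_transfer} we get
\[
\Big|\int_Lfe\Big|\le C\log T\int_L|df|.
\]
Since $e$ is invariant and has integral zero, this holds for all smooth $f$. The Hahn--Banach theorem now gives the primitive.

(2) We use the compactness method of Avellaneda and Lin \cite{AL}. We claim that there are $\tau\in(0,\frac16)$, $r_1>1$ and $c_1>0$ with the following property. If $r_1\le r\le c_1T$, and $H$ is invariant with $d\star dH=0$ on $L(x_0,r)$, then
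\begin{equation}\label{eq_decay}
\|dH\|_{L^2(L(x_0,\tau r))}\le\tfrac12\tau^\mu\|dH\|_{L^2(L(x_0,r))}.
\end{equation}

If no $r_1$ and $c_1$ work for a given $\tau$, there are counterexamples $H_j$ on $L(x_j,r_j)$ with $r_j\to\infty$ and $r_j/T_j\to0$. Normalize them so that $\|dH_j\|_{L^2}^2=r_j^n$ and their means on $P'\cap\mathbb B(x_j,r_j)$ vanish. Put $\hat H_j(x)=H_j(x_j+r_jx)/r_j$.

The convex sets $\mathbb B(0,1)\cap(P'-x_j)/r_j$ contain balls of a fixed radius. So the restrictions of the $\hat H_j$ to them have extensions which are bounded in $H^1(\mathbb B(0,1))$. After passing to a subsequence, the sets converge to a convex set $\hat Q$, the points $x_j/T_j$ converge to some $x_\infty$, and the extensions converge to some $\hat H$, weakly in $H^1$ and strongly in $L^2$.

Test the equation for $H_j$ with $r_jf((x-x_j)/r_j)$, where $f\in C_c^\infty(\mathbb B(0,1))$. For fixed $s>0$, the region $\{\delta\le sr_j\}$ has volume $O(sr_j^n)$, so it contributes $O(s^{1/2}r_j^n)$. On its complement $\varrho\to1$, $W_m\to0$ for $m\neq 0$, and $\nabla\Theta\to0$. Hence the quotient metric there tends to $\operatorname{Hess}\varphi(x_\infty)$, and $\nu$ tends to $d\arg\eta\wedge dx$. Letting $j\to\infty$ and then $s\to0$, we find
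\[
\int_{\hat Q}\la df,G(x_\infty)\,d\hat H\ra\,dx=0.
\]
By Theorem \ref{thm_BL}, after a linear change of coordinates, $|d\hat H|\le C$ on $\hat Q\cap\mathbb B(0,\frac12)$. So the integral of $|\hat H-\hat H(0)|^2$ over $\hat Q\cap\mathbb B(0,3\tau)$ is at most $C\tau^{n+2}$. By \eqref{eq_transfer},
\[
\int_{L(x_j,2\tau r_j)}|H_j-r_j\hat H(0)|^2\le(C\tau^{n+2}+o(1))\,r_j^{n+2}.
\]
Caccioppoli's inequality on $L$ then gives $\int_{L(x_j,\tau r_j)}|dH_j|^2\le(C\tau^n+o(1))r_j^n$, with $C$ independent of $\tau$. Since $2\mu<n$, this is a contradiction for small $\tau$. The claim is proved.

Now let $\sigma$ be invariant and $df=\Pi\sigma$. Put $\mathcal N(r)=r^{-\mu}\|df\|_{L^2(L(x_0,r))}$. Let $H$ be the solution of $d\star dH=0$ on $L(x_0,r)$ with the same boundary values as $f$. In $L^2(L(x_0,r))$ we have $\|dH\|\le\|df\|$ and $\|df-dH\|\le\|\sigma\|$. So \eqref{eq_decay} gives
\[
\mathcal N(\tau r)\le\tfrac12\mathcal N(r)+\tau^{-\mu}\|\sigma\|_\mu\qquad(r_1\le r\le c_1T).
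\]
For $r\ge\tau c_1T$ we have $\mathcal N(r)\le CT^{-\mu}\|\sigma\|_{L^2(L)}\le C\|\sigma\|_\mu$. Iteration gives $\mathcal N(r)\le C\|\sigma\|_\mu$ for all $r\ge r_1$. Finally, $\mathcal N(r)\le r_1^\mu\mathcal N(r_1)$ for $1\le r\le r_1$.
\end{proof}

\end{document}
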